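\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\e}{{\varepsilon}}

\begin{document}

\title{Counting wild solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurder and Lukina proved that every torsion-free subgroup of finite index in $\SL(n,\mZ)$, $n \geq 3$, is the fundamental group of a closed manifold over which there are uncountably many pairwise non-homeomorphic wild solenoids. We give a short, elementary proof. The solenoids are indexed by infinite sets of primes, and their wildness follows from one calculation with two elementary matrices. The set of primes can be recovered from the homotopy class of the projection to the base, and a compact metric space has only countably many homotopy classes of maps to the base. This gives a continuum of homotopy types. The proof uses neither the congruence subgroup property, nor holonomy pseudogroups, nor return equivalence.
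\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{weak solenoid} $\cS$ is the inverse limit of a tower
$$M_0 \longleftarrow M_1 \longleftarrow M_2 \longleftarrow \cdots$$
of closed connected manifolds, in which each map is a finite covering of degree at least two. These spaces go back to McCord \cite{McCord1965}. The fundamental group of the \emph{base} $M_0$ acts on the Cantor fiber of the projection $\cS \to M_0$. Dyer, Hurder and Lukina \cite{DHL2017} studied how the closure of this action changes under restriction to small clopen sets. Roughly speaking, $\cS$ is \emph{wild} if there are arbitrarily small open sets $V \subset U$ in the fiber such that some element of the closure is the identity on $V$ but not on $U$. The precise notion is recalled in Definition~\ref{def-wild}.

The work \cite{HL2019} of Hurder and Lukina culminates in the following theorem. All references to that work use the numbering of its February 2017 version.

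\begin{thm}\cite[Theorem~1.10]{HL2019}\label{thm-HL}
Let $G$ be a torsion-free subgroup of finite index in $\SL(n,\mZ)$, where $n \geq 3$. Then there is a closed manifold $M_0$ with fundamental group $G$ such that the wild weak solenoids with base $M_0$ fall into uncountably many homeomorphism types.
\end{thm}

The proof in \cite{HL2019} has an algebraic part and a topological part. The algebraic part describes the profinite completion of $G$ by the congruence subgroup property \cite{BMS1967}, maps $G$ densely into a product of finite groups, and applies a construction of Lenstra together with a criterion for wildness. The topological part starts from the theorem that homeomorphic solenoids have return equivalent holonomy pseudogroups \cite{CHL2019}. It then introduces the \emph{asymptotic discriminant}, proves that it is invariant under return equivalence, and calculates it for the examples.

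Later works gave further wild actions \cite{ABLN}, including uncountably many for the Heisenberg group \cite{HLprime,HLnil}. They also gave further invariants, the direct limit groups of \cite{HLlimit} and the Steinitz orders of \cite{HLprime}. These are again applied to solenoids by way of return equivalence.

In this work, we prove the following statement directly from the definitions.

\begin{thm}\label{thm-main}
Let $G$ be a subgroup of finite index in $\SL(n,\mZ)$, where $n \geq 2$, and let $M_0$ be any closed connected manifold with fundamental group $G$. Then there are $2^{\aleph_0}$ wild weak solenoids with base $M_0$, no two of which are homotopy equivalent.
\end{thm}

Such a manifold $M_0$ always exists, since $G$ is finitely presented, and every finitely presented group is the fundamental group of a closed smooth $4$-manifold. The same classical facts supply the base in \cite{HL2019}. Thus Theorem~\ref{thm-main} contains Theorem~\ref{thm-HL}.

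The main simplification is that we never analyze a homeomorphism between two solenoids. We attach a wild solenoid $\cS_T$ to each infinite set $T$ of primes which avoids a fixed finite set. We recover $T$ by asking to which finite coverings of $M_0$ the projection $\cS_T \to M_0$ lifts. The answer depends only on the homotopy class of the projection, and so a given space can arise from only countably many sets $T$. On the algebraic side, we work with the powers of two elementary matrices. The Chinese Remainder Theorem then suffices, and no finite quotient or completion of $G$ has to be identified.

The examples are variants of those in \cite[Section~8]{HL2019}. The idea of obtaining wildness from a product over primes, with a unipotent isotropy group in each factor, comes from there, where it is traced to work of Lubotzky. The idea of varying the set of primes appears in \cite{HLprime,HLnil}. The two facts from homotopy theory that we use are classical, and homotopy lifting was applied to maps of solenoids by Fort and McCord \cite{FM1966}. When the base is a circle, our counting argument reduces to the familiar use of divisibility in the first \v{C}ech cohomology group to tell solenoids apart.

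Section~\ref{sec-solenoids} contains the definitions, and Sections~\ref{sec-lifting} and \ref{sec-wild} contain the whole proof of Theorem~\ref{thm-main}. Section~\ref{sec-disc} is a complement, which shows that the solenoids can be chosen to have pairwise distinct asymptotic discriminants, as in \cite{HL2019}. The general results \cite[Theorems~1.7 and 1.9]{HL2019} on matchbox manifolds are neither used nor reproved here.

\section{Weak solenoids and stable actions}\label{sec-solenoids}

In this section, we fix notation and state the definition of a wild solenoid.

\subsection{Group chains}\label{subsec-chains}

Let $M_0$ be a closed connected manifold, and let $G = \pi_1(M_0,x_0)$. A subgroup $H \subset G$ of finite index determines a connected finite covering of $M_0$. Its fiber over $x_0$, with the action of $G$ given by lifting loops, is the $G$-set $G/H$.

A \emph{group chain} is a strictly descending sequence $G = G_0 \supset G_1 \supset \cdots$ of subgroups of finite index. It determines a tower of coverings $M_\ell$, and hence a weak solenoid $\cS$. This is a compact metrizable space with a projection $\Pi \colon \cS \to M_0$. A path in $M_0$ has a unique lift to $\cS$ with a given initial point, since this holds for each $M_\ell$. Lifting loops gives the \emph{monodromy action} of $G$ on the Cantor set
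$$X = \Pi^{-1}(x_0) = \varprojlim \, G/G_\ell \ ,$$
which is the action by left multiplication. The basepoint of $X$ is $x = (eG_\ell)$.

\subsection{Stable and wild actions}\label{subsec-stable}

A non-empty clopen set $U \subset X$ is \emph{adapted} if each translate $gU$, for $g \in G$, either equals $U$ or is disjoint from $U$. For example, let $U_k \subset X$ be the set of points which project to $eG_k \in G/G_k$. The sets $U_k$ are adapted, have stabilizers $G_k$, and form a neighborhood basis at $x$.

For an adapted set $U$, let $\overline{\cH_U}$ be the closure of the group $\{ g|U \mid g \in G, \ gU = U\}$ in ${\rm Homeo}(U)$, for the uniform topology.

\begin{defn}\cite[Definition~3.5]{HL2019}\label{def-wild}
The action of $G$ on $X$ is \emph{stable} if every point has an adapted neighborhood $U$ with the following property: an element of $\overline{\cH_U}$ which is the identity on some adapted set $V \subset U$ is the identity on $U$. Otherwise the action, and the solenoid $\cS$, are called \emph{wild}.
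\end{defn}

\section{The lifting invariant}\label{sec-lifting}

In this section, we define the invariant used to count solenoids. Fix a closed connected manifold $M_0$ and a family of coverings $M(p) \to M_0$, indexed by the elements $p$ of a set $P$.

\begin{defn}\label{def-lifting}
Let $Z$ be a compact metrizable space. For a continuous map $f \colon Z \to M_0$, set
$$L(f) = \{ p \in P \mid f \text{ lifts to a continuous map } Z \to M(p) \} \ .$$
Let $\cL(Z)$ be the collection of all subsets of $P$ of the form $L(f)$.
\end{defn}

\begin{lemma}\label{lem-countable}
The collection $\cL(Z)$ is countable, and depends only on the homotopy type of $Z$.
\end{lemma}

\begin{proof}
Coverings have the homotopy lifting property for all spaces \cite[Proposition~1.30]{Hatcher2002}, so $L(f)$ depends only on the homotopy class of $f$.

The compact manifold $M_0$ embeds in some $\mR^N$ as a retract of an open neighborhood \cite[Corollary~A.9]{Hatcher2002}. Retracting straight-line homotopies shows that, for some $\e > 0$, any two maps $Z \to M_0$ at uniform distance less than $\e$ are homotopic. So the homotopy classes are disjoint open subsets of the separable metric space $C(Z,M_0)$, and there are only countably many of them. Hence $\cL(Z)$ is countable.

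If $h \colon Z' \to Z$ has a homotopy inverse $h'$, then
$$L(f) \subset L(f \circ h) \subset L(f \circ h \circ h') = L(f) \ .$$
Thus $\cL(Z) \subset \cL(Z')$, and equality follows by symmetry.
\end{proof}

\section{Non-homeomorphic wild solenoids}\label{sec-wild}

In this section, $G$ and $M_0$ are as in Theorem~\ref{thm-main}. We construct the solenoids $\cS_T$, show that they are wild, and count them.

\subsection{The construction}\label{subsec-construction}

Let $E_{ij}$ denote the matrix units. As $G$ has finite index in $\SL(n,\mZ)$, there is an integer $r \geq 1$ such that $G$ contains both
$$a = I + rE_{12} \quad \text{and} \quad b = I + rE_{21} \ .$$
Let $P$ be the set of primes which do not divide $r$. For $p \in P$, let $N_p \subset G$ be the kernel of reduction modulo $p$, which is a normal subgroup of finite index. Set
$$H_p = \langle a \rangle N_p \ , \qquad Y_p = G/H_p \ , \qquad y_p = eH_p \in Y_p \ .$$
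Let $M(p) \to M_0$ be the finite covering determined by $H_p$, with fiber $Y_p$. Note that the $(2,1)$ entry of every matrix in $H_p$ is divisible by $p$.

\begin{lemma}\label{lem-matrix}
Let $p \in P$. Then $a^p$ and $b^p$ act trivially on $Y_p$, and for all $s,t \in \mZ$,
\begin{equation}\label{eq-fix}
a^s \text{ fixes } b^t y_p \quad \Longleftrightarrow \quad p \text{ divides } st \ .
\end{equation}
\end{lemma}

\begin{proof}
The group $N_p$ is normal in $G$ and lies in $H_p$, so it acts trivially on $Y_p$. It contains $a^p$ and $b^p$. As $a$ fixes $y_p$, it follows that $a^s$ fixes $b^t y_p$ whenever $p$ divides $s$ or $t$. Conversely, if $a^s$ fixes $b^t y_p$, then $b^{-t} a^s b^t \in H_p$. The $(2,1)$ entry of this matrix is $-r^3 s t^2$, so $p$ divides $st$.
\end{proof}

Let $T = \{p_1 < p_2 < \cdots\}$ be an infinite subset of $P$. Set $m_0 = 1$, $G_0 = G$, and
$$m_\ell = p_1 \cdots p_\ell \ , \qquad G_\ell = H_{p_1} \cap \cdots \cap H_{p_\ell} \qquad \text{for } \ell \geq 1 \ .$$
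The matrix $b^{m_\ell}$ lies in $G_\ell$. It does not lie in $G_{\ell+1}$, since its $(2,1)$ entry $rm_\ell$ is prime to $p_{\ell+1}$. So $\{G_\ell\}$ is a group chain. Let $\Pi_T \colon \cS_T \to M_0$ be the weak solenoid it defines, with fiber $X_T$.

The group $G_\ell$ is the stabilizer of $(y_{p_1}, \ldots, y_{p_\ell})$, so $G/G_\ell$ is the orbit of this point in $Y_{p_1} \times \cdots \times Y_{p_\ell}$. Passing to the limit, we regard the fiber as a closed subset
\begin{equation}\label{eq-product}
X_T \subset \prod_{i \geq 1} \, Y_{p_i} \ ,
\end{equation}
on which $G$ acts coordinatewise. The basepoint is $x = (y_{p_i})$, and it is fixed by $a$. The set $U_k$ consists of the points of $X_T$ which agree with $x$ in the first $k$ coordinates.

\subsection{Wild actions}\label{subsec-wild}

Wildness comes from letting $a$ act in a single coordinate.

\begin{prop}\label{prop-wild}
The solenoid $\cS_T$ is wild.
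\end{prop}

\begin{proof}
Let $U$ be any adapted neighborhood of $x$. As $a$ fixes $x$, we have $aU = U$. Choose $k$ with $U_k \subset U$, and set $p = p_{k+1}$. Let $\alpha$ be the homeomorphism of the product in \eqref{eq-product} which acts as $a$ on the factor $Y_p$, and trivially on the other factors.

For $\ell > k$, the Chinese Remainder Theorem gives an integer $s_\ell$ with
$$s_\ell \equiv 1 \pmod{p} \ , \qquad s_\ell \equiv 0 \pmod{m_\ell/p} \ .$$
By Lemma~\ref{lem-matrix}, the maps $a^{s_\ell}$ and $\alpha$ agree on the first $\ell$ factors. Hence $a^{\pm s_\ell} \to \alpha^{\pm 1}$ uniformly, so $\alpha(U) = U$ and $\alpha|U \in \overline{\cH_U}$.

The map $\alpha$ is the identity on the adapted set $U_{k+1} \subset U$, because $a$ fixes $y_p$. On the other hand, $p$ does not divide $m_k$, so by \eqref{eq-fix} the map $\alpha$ moves the point $b^{m_k} x \in U_k \subset U$. Thus the condition in Definition~\ref{def-wild} fails at $x$.
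\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{subsec-proof}

We apply Section~\ref{sec-lifting} to the coverings $M(p)$ for $p \in P$.

\begin{lemma}\label{lem-recover}
For every infinite set $T \subset P$, we have $L(\Pi_T) = T$.
\end{lemma}

\begin{proof}
If $p = p_\ell \in T$, then $G_\ell \subset H_p$. So the covering $M_\ell \to M_0$ factors through $M(p)$, and hence so does $\Pi_T$.

Conversely, let $p \in P$, and let $F \colon \cS_T \to M(p)$ be a lift of $\Pi_T$. Then $F$ carries lifts of a loop in $M_0$ to lifts of the same loop, so it restricts to a continuous $G$-equivariant map $X_T \to Y_p$. As $G$ is transitive on $Y_p$, there is $z \in X_T$ with $F(z) = b y_p$. The element $a^{m_\ell}$ acts trivially on the first $\ell$ factors in \eqref{eq-product}, so $a^{m_\ell} z \to z$. Since $Y_p$ is discrete, $a^{m_\ell}$ fixes $b y_p$ for large $\ell$. By \eqref{eq-fix}, $p$ divides $m_\ell$, and so $p \in T$.
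\end{proof}

Fix an infinite set $T \subset P$. If $\cS_{T'}$ is homotopy equivalent to $\cS_T$, then Lemmas~\ref{lem-recover} and \ref{lem-countable} give
$$T' = L(\Pi_{T'}) \in \cL(\cS_{T'}) = \cL(\cS_T) \ ,$$
and the collection on the right is countable. So each homotopy type occurs for only countably many of the $2^{\aleph_0}$ infinite subsets of $P$. The solenoids $\cS_T$ therefore represent $2^{\aleph_0}$ homotopy types. They all have base $M_0$, and they are wild by Proposition~\ref{prop-wild}. This proves Theorem~\ref{thm-main}, and with it Theorem~\ref{thm-HL}. \qed

\section{The asymptotic discriminants of the examples}\label{sec-disc}

In this section, we calculate the invariants of \cite{HL2019} for the solenoids $\cS_T$. The results are not needed for Theorem~\ref{thm-main}.

The \emph{discriminant group} $\cD_k$ is the isotropy group of $x$ in $\overline{\cH_{U_k}}$. Restriction gives a sequence of surjective homomorphisms $\cD_k \to \cD_{k+1}$, and the \emph{asymptotic discriminant} is its tail equivalence class \cite[Definition~4.1 and Section~6.3]{HL2019}. Here two sequences are \emph{tail equivalent} if they have subsequences which can be interleaved into a single sequence of surjective homomorphisms, compatibly with the given maps. In particular, some term of each then maps onto some term of the other.

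\begin{prop}\label{prop-disc}
For the solenoid $\cS_T$ we have $\cD_k \cong \prod_{i > k} \mZ/p_i\mZ$, and the restriction $\cD_k \to \cD_{k+1}$ is the projection which forgets the factor $\mZ/p_{k+1}\mZ$.
\end{prop}

\begin{proof}
For $s = (s_i) \in \prod_{i > k} \mZ/p_i\mZ$, let $\alpha_s$ act as $a^{s_i}$ on $Y_{p_i}$ for $i > k$, and trivially on the first $k$ factors. As in Proposition~\ref{prop-wild}, the Chinese Remainder Theorem shows that $\alpha_s$ is a uniform limit of powers of $a$. So $s \mapsto \alpha_s|U_k$ is a homomorphism into $\cD_k$. It is injective, since by \eqref{eq-fix} the map $\alpha_s$ fixes $b^{m_k}x$ only if $s = 0$.

To see that it is onto, let $\delta \in \cD_k$ and $i > k$. Choose $g \in G_k$ so close to $\delta$ that $gz$ and $\delta(z)$ have the same $i$-th coordinate for all $z \in U_k$. Taking $z = x$ gives $g \in H_{p_i} = \langle a \rangle N_{p_i}$, so $g$ acts on $Y_{p_i}$ as a power $a^{s_i}$. With these exponents, $\delta = \alpha_s|U_k$. The description of the restriction map follows, as $a$ fixes $y_{p_{k+1}}$.
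\end{proof}

Thus none of the maps $\cD_k \to \cD_{k+1}$ is injective, so the chain $\{G_\ell\}$ is also wild in the sense of \cite[Definition~6.3]{HL2019}. In fact, the groups $\cD_k$ are pairwise non-isomorphic, as their torsion shows. They are the structure groups of the Molino sequences which \cite{DHL2017} associates to the truncated towers $M_k \leftarrow M_{k+1} \leftarrow \cdots$, each of which has limit $\cS_T$. So $\cS_T$ is wild in the sense of \cite[Definition~1.6]{HL2019} as well.

\begin{cor}\label{cor-disc}
If $\cS_T$ and $\cS_{T'}$ have the same asymptotic discriminant, then $T$ and $T'$ differ by a finite set. The solenoids in Theorem~\ref{thm-main} can be chosen to have pairwise distinct asymptotic discriminants.
\end{cor}

\begin{proof}
Some discriminant group $\cD_k$ of $\cS_T$ maps onto a discriminant group of $\cS_{T'}$, and hence onto $\mZ/p\mZ$ for all but finitely many $p \in T'$. For a prime $p \notin T$, the group $\cD_k$ is $p$-divisible and has no such quotient. So $T' \setminus T$ is finite, and by symmetry so is $T \setminus T'$.

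Thus ``same asymptotic discriminant'' and ``same homotopy type'' are both equivalence relations with countable classes on the infinite subsets of $P$. The equivalence relation they generate also has countable classes, and we choose one set $T$ from each of its $2^{\aleph_0}$ classes.
\end{proof}

We end with two remarks on the scope of the method. First, the count in Section~\ref{subsec-proof} does not decide whether two given solenoids $\cS_T$ and $\cS_{T'}$ are homeomorphic. For that question, the invariance theorem \cite[Theorem~1.9]{HL2019} remains the appropriate tool.

Second, the proof only needs a homomorphism $\pi_1(M_0,x_0) \to \SL(n,\mZ)$ whose image contains $a$ and $b$ for some $r \geq 1$. One replaces $a$ and $b$ by chosen preimages, and $N_p$ by the kernel of the induced map to $\SL(n,\mZ/p\mZ)$. So the conclusion of Theorem~\ref{thm-main} also holds for every closed connected manifold whose fundamental group maps onto a free group of rank two, such as an orientable surface of genus at least two.

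\end{document}
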